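\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\Area}{\operatorname{Area}}

\title{Embedded Minimal Surfaces Without Flat Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Meeks, P\'erez and Ros conjectured that the catenoid, the helicoid and Scherk's surfaces are the only complete embedded minimal surfaces in $\Real^3$ with negative curvature. We prove this, with no assumption on the genus, for several classes of proper surfaces whose curvature grows subexponentially. These include the doubly periodic surfaces and those with two limit ends.
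\end{abstract}
\maketitle

\section{Introduction}
We study when infinite topology forces a minimal surface to have flat points, that is, zeros of the Gauss curvature $K$. Our first result shows that this happens as soon as the surface is, on average, close to horizontal at large scales.

\begin{thm}\label{MainThm}
Let $M\subset\Real^3$ be a connected, properly embedded minimal surface with finitely many flat points. Suppose that either
\begin{enumerate}
\item[(a)] the curvature of $M$ grows polynomially and $E(R)=o(R^2)$, or
\item[(b)] the curvature of $M$ grows subexponentially and $E(R)=O(R)$.
\end{enumerate}
Then $M$ has finite topology. If $K<0$ everywhere, then $M$ is a catenoid or a helicoid.
\end{thm}

Here $B_R$ is the ball of radius $R$ about the origin and
\[
E(R)=\int_{M\cap B_R}|\nabla x_3|^2,\qquad \Lambda(R)=1+\sup_{M\cap B_R}\sqrt{-K}.
\]
The curvature \emph{grows polynomially} if $\log\Lambda(R)=O(\log R)$, and \emph{subexponentially} if $\liminf_{R\to\infty}R^{-1}\log\Lambda(R)=0$. Both conditions allow it to be bounded. The catenoid and the helicoid with vertical axis satisfy (a). Scherk's singly periodic surfaces have $K<0$, bounded curvature, infinite genus and $E(R)=O(R^2)$, so the bound on $E$ in (a) is optimal.

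The Negative Curvature Conjecture of Meeks, P\'erez and Ros (see the lists of problems in \cite{MP1,MP2}) asserts that a complete, connected, embedded minimal surface in $\Real^3$ with $K<0$ is a catenoid, a helicoid, or a singly or doubly periodic Scherk surface. The cases recorded there have finite topology, either in $\Real^3$ or in a quotient by a group of isometries. In these cases the ends are completely understood, by work including \cite{Co,MR1,MR2,MR3}, and one can count branch points of the Gauss map. No such description is available for general surfaces of infinite genus, of which there are many, even with two limit ends \cite{MT}. Theorem \ref{MainThm} does not require one, and it yields:

\begin{cor}\label{EndsCor}
Let $M\subset\Real^3$ be a connected, properly embedded minimal surface with finitely many flat points, whose curvature grows subexponentially. Then $M$ does not have two limit ends. If some plane meets $M$ in a compact set, or if $M$ has more than one end and quadratic area growth, then $M$ has finite total curvature. If in addition $K<0$, then $M$ is a catenoid.
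\end{cor}

The same method applies to doubly periodic surfaces, where it removes the assumption that the quotient has finite topology.

\begin{thm}\label{DPThm}
Let $M\subset\Real^3$ be a connected, properly embedded minimal surface, invariant under a rank two lattice $G$ of translations, whose curvature grows subexponentially. If $M/G$ has finitely many flat points, then it has finite topology. If $K<0$ everywhere, then $M$ is a doubly periodic Scherk surface.
\end{thm}

These results fall short of the full conjecture. We always assume properness and a bound on the growth of the curvature. We also do not treat singly periodic surfaces with Scherk ends, a case that is pointed out as open in \cite{MP2}.

To prove the theorems we study the limits of the unit normal $N$ along divergent paths. The function $f=-\frac12\log(-K)$ is subharmonic away from the flat points, and we play two estimates for it against each other. First, $f$ must grow quickly in any component of $\{f>L\}$ that has small area. Second, the Harnack inequality bounds $f$ from above in terms of the curvature near the boundary of that component. Together they show that a limiting normal must be nearly attained on a set of large area. A bound on $E$ leaves no room for such a set unless the normal is vertical:

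\begin{prop}\label{EscProp}
Under the hypotheses of Theorem \ref{MainThm}, if $\gamma$ is a divergent path in $M$ and $N\circ\gamma$ has finite length, then $N\circ\gamma$ converges to $(0,0,\pm1)$.
\end{prop}

It follows that the metric $|d\log g|$, where $g$ is the stereographic projection of $N$, is complete. This determines the topology of $M$.

The growth estimate is in the spirit of the Denjoy--Carleman--Ahlfors theorem. The idea of controlling asymptotic values, in the absence of critical points, through the regions where the derivative is very small comes from the theory of meromorphic functions; see Bergweiler and Eremenko \cite{BE}. The coordinate $\log g$ is also central to the proofs of the uniqueness of the helicoid by Meeks and Rosenberg \cite{MR3} and by Bernstein and Breiner \cite{BB}. The global results that we quote are stated in Appendix \ref{App}.

\section{Regions of Small Curvature}\label{LocalSec}

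\subsection{Preliminaries}
In this section $\Sigma$ is a complete, connected, non-flat, oriented minimal surface in $\Real^3/G$, where $G$ is either trivial or a rank two lattice of horizontal translations. Such a surface is non-compact. We set $\iota=\infty$ if $G$ is trivial and $\iota=1$ otherwise. Constants depend only on $G$. Intrinsic balls in $\Sigma$ are written $\mathcal B_r(x)$ and geodesic disks in $S^2$ are written $D_r(a)$.

Put $\kappa=\sqrt{-K}$ and $f=-\log\kappa$, with $f=+\infty$ at flat points. The Gauss map multiplies lengths by $\kappa$, and away from flat points
\begin{equation}\label{Simons}
\Delta f=2\kappa^2>0.
\end{equation}
Note also that $|\nabla x_3|$ is the length of the horizontal part of $N$.

\begin{defn}
A \emph{tract of level $L$} is a component $U$ of $\{f>L\}$ such that there is no flat point within intrinsic distance $1$ of $U$. For $p,x\in U$, let $d_p(x)$ be the infimum of the lengths of the paths in $U$ from $p$ to $x$.
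\end{defn}

Since $\kappa<e^{-L}$ on $U$,
\begin{equation}\label{Drift}
\operatorname{dist}_{S^2}(N(x),N(p))\le e^{-L}d_p(x).
\end{equation}

We will need a mean value inequality that can be used with the function $d_p$.

\begin{lem}\label{MVLem}
There is a constant $C_1$ with the following property. Let $W\subset\Sigma$ be open and let $\rho,w$ be locally Lipschitz functions on $W$, with $|\nabla\rho|\le1$ and $w\ge0$ subharmonic. Suppose that $0<s\le\iota$ and that $\{w>0,\ |\rho|<s\}$ is relatively compact in $W$. Then, at any point $x$ with $\rho(x)=0$,
\[
w(x)^2\le C_1s^{-2}\int_{\{|\rho|<s\}}w^2 .
\]
\end{lem}
\begin{proof}
This is Moser's iteration. The Sobolev inequality of Michael and Simon \cite{MS}, together with a partition of unity on $\Real^2/G$ when $G$ is non-trivial, gives $\|u\|_2\le C(\|\nabla u\|_1+\iota^{-1}\|u\|_1)$ for compactly supported Lipschitz $u$. Applying it to $u^2$,
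\[
\int u^4\le C\int u^2\int\left(|\nabla u|^2+\iota^{-2}u^2\right).
\]
Let $A_j=\{|\rho|<(1+2^{-j})s/2\}$ and $J_j=\int_{A_j}w^{2^{j+1}}$. Choose a function $\chi_j$ of $\rho$, with values in $[0,1]$, that equals $1$ on $A_{j+1}$, vanishes off $A_j$, and has $|\nabla\chi_j|\le2^{j+2}/s$. As $w^{2^j}$ is subharmonic, $u=\chi_jw^{2^j}$ satisfies $\int|\nabla u|^2\le\int|\nabla\chi_j|^2w^{2^{j+1}}$. Hence $J_{j+1}\le C'4^js^{-2}J_j^2$. Thus $Y_j=C'4^{j+1}s^{-2}J_j$ satisfies $Y_{j+1}\le Y_j^2$, and
\[
w(x)^2\le\liminf_{j\to\infty}Y_j^{2^{-j}}\le Y_0. \qedhere
\]
\end{proof}

Set $c_0=1/(32C_1)$. Let $m\ge1$ be an integer with $s=R/(2m)\le\iota$. Applying the lemma with $w=1$ to the $m$ concentric shells of width $2s$ that make up $\mathcal B_R(x)$, we get
\begin{equation}\label{BallArea}
\Area(\mathcal B_R(x))\ge ms^2/C_1=8c_0R^2/m .
\end{equation}

\subsection{Growth in Thin Tracts}
The next lemma gives the lower bound on $f$.

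\begin{lem}\label{GrowthLem}
Let $U$ be a tract of level $L$, let $p\in U$, and let $m\ge1$ be an integer with $R/(2m)\le\iota$. If $\Area\{d_p<R\}\le c_0R^2/m$, then there is a point $p'\in U$ with $d_p(p')\le R$ and
\[
f(p')-L\ge2^{m/2}\,(f(p)-L).
\]
\end{lem}
\begin{proof}
For $\delta>0$, the set $\{x\in U: d_p\le R,\ f\ge L+\delta\}$ is compact, because $\Sigma$ is complete and $f=L$ on $\partial U$. So for $r\le R$ the maximum $\mu(r)$ of $f-L$ on $\{d_p\le r\}$ is attained. By \eqref{Simons}, it is attained at a point where $d_p=r$.

Let $s=R/(2m)$ and $r_k=(2k-1)s$ for $1\le k\le m$. The shells $S_k=\{|d_p-r_k|<s\}$ are disjoint. Use Lemma \ref{MVLem} with $W=U$, $\rho=d_p-r_k$ and $w=(f-L-\delta)_+$, and let $\delta\to0$. This gives
\[
\mu(r_k)^2\le C_1s^{-2}\Area(S_k)\,\mu(r_k+s)^2 .
\]
The shells have total area at most $ms^2/(8C_1)$, so at least half of them have area at most $s^2/(4C_1)$. For each of these, $\mu(r_k+s)\ge2\mu(r_k)$. As $\mu$ is non-decreasing, $\mu(R)\ge2^{m/2}\mu(0)$.
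\end{proof}

\subsection{An Upper Bound}
Subharmonicity alone would allow $f$ to be arbitrarily large. The upper bound uses that $f$ is harmonic up to an explicit function of the normal.

\begin{lem}\label{UpperLem}
Let $R,\Lambda\ge1$ and let $U$ be a tract of level $L\ge\log R$. Suppose that $x\in U$ and that $\kappa\le\Lambda$ on $\mathcal B_{3R}(x)$. Then either $\mathcal B_R(x)\subset U$, or
\[
f(x)-L\le16R\Lambda\,(L+\log4\Lambda).
\]
\end{lem}
\begin{proof}
Write the Weierstrass representation using a stereographic projection $\hat g$ of $N$ for which $\hat g(x)=0$. On $\{\hat g\ne\infty\}$ the metric is $(1+|\hat g|^2)|\omega|$, where $\omega$ is a holomorphic one-form without zeros. Thus $|\omega|$ is a flat metric, and
\[
H=-\log\left|\frac{2\,d\hat g}{\omega}\right|=f-2\log(1+|\hat g|^2)
\]
is harmonic away from flat points. Note that $H\le f$ and $H(x)=f(x)$. Since $\Sigma$ is complete, a geodesic of $|\omega|$ can be continued for as long as $\hat g$ stays bounded on it.

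Let $\psi$ be the exponential map of $|\omega|$ at $x$, viewed as a holomorphic local isometry defined near $0\in\mathbb C$. We pull functions back by $\psi$ without changing their names. Let $r\le R$ be the largest radius such that $\psi$ is defined, and $H>L$, on $\{|\zeta|<r\}$. The image of this disk lies in $U$. On it $|d\hat g/d\zeta|<e^{-L}/2\le1/(2R)$, and so $|\hat g|\le1/2$. In particular, $\psi$ is defined on a neighborhood of the closed disk.

If $r=R$, then every path from $x$ of length less than $R$ lifts to the disk, because $|\omega|$ is no larger than the metric of $\Sigma$. In this case $\mathcal B_R(x)\subset U$.

Otherwise, $H(\zeta_0)=L$ for some $\zeta_0$ with $|\zeta_0|=r$. Harnack's inequality gives $H(\zeta)-L\ge(H(0)-L)(r-|\zeta|)/(2r)$, and hence
\begin{equation}\label{Hopf}
f(x)-L\le2R\,|\nabla_\zeta H(\zeta_0)| .
\end{equation}
The point $y=\psi(\zeta_0)$ lies in $\overline U$ and within distance $2R$ of $x$. On $\mathcal B_{3R}(x)\cap\{|\hat g|\le1\}$ we have $|d\hat g/\omega|=\kappa(1+|\hat g|^2)^2/2\le2\Lambda$. Therefore the exponential map of $|\omega|$ at $y$ is defined on the disk of radius $1/(4\Lambda)$, and $|\hat g|\le1$ there. The image of this disk lies within distance $1/2$ of $y$, so it contains no flat point. Thus $H+\log4\Lambda$ is a non-negative harmonic function on the disk, and its gradient at the center is at most $8\Lambda(L+\log4\Lambda)$. Now apply \eqref{Hopf}.
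\end{proof}

Used at a single scale, the two lemmas give an area bound that we will need for periodic surfaces.

\begin{prop}\label{AreaProp}
There is a constant $c_1>0$ with the following property. Let $R,\Lambda\ge1$ and $0<\epsilon\le1$. Suppose that $p$ lies in a tract $U$ of level $L=\log(R/\epsilon)$, that $f(p)\ge L+1$, and that $\kappa\le\Lambda$ on $\mathcal B_{4R}(p)$. Then the connected set $V=\{d_p<2R\}$ satisfies $N(V)\subset D_{2\epsilon}(N(p))$ and
\[
\Area(V)\ge\frac{c_1R^2}{\log(2R\Lambda/\epsilon)+R/\iota}.
\]
\end{prop}
\begin{proof}
The inclusion follows from \eqref{Drift}. Let $m$ be the least positive integer with $m\ge R/(2\iota)$ and $2^{m/2}>16R\Lambda(L+\log4\Lambda)$. Then $m\le C(\log(2R\Lambda/\epsilon)+R/\iota)$. Suppose that $\Area(V)\le c_0R^2/m$. Lemma \ref{GrowthLem} gives $p'$ with $d_p(p')\le R$ and $f(p')-L\ge2^{m/2}$. By Lemma \ref{UpperLem}, $\mathcal B_R(p')$ lies in $U$, and so in $V$. This contradicts \eqref{BallArea}.
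\end{proof}

\section{Limiting Normals}

\begin{defn}
An \emph{escaping path} is a path $\gamma:[0,1)\to\Sigma$ that eventually leaves every compact set and has $\int_\gamma\kappa\,ds<\infty$. The limit of $N\circ\gamma$ is an \emph{escape value}.
\end{defn}

In this language, Proposition \ref{EscProp} says that all escape values of $M$ are vertical.

\subsection{Proof of Proposition \ref{EscProp}}
Both (a) and (b) imply $E(R)=o(R^2)$. Suppose that $\gamma$ is an escaping path whose escape value $a$ has horizontal part of length $4\sigma>0$. Then $|\nabla x_3|\ge\sigma$ on $N^{-1}(D_{3\sigma}(a))$, and so
\begin{equation}\label{TiltArea}
\Area\left(N^{-1}(D_{3\sigma}(a))\cap B_R\right)\le\sigma^{-2}E(R).
\end{equation}

Fix $\rho_0$ so that $B_{\rho_0-2}$ meets $M$ and contains all the flat points. Let $\kappa_0>0$ be the minimum of $\kappa$ on $M\cap\partial B_{\rho_0}$. If $e^{-L}<\kappa_0$, then a component of $\{f>L\}$ that has a point outside $B_{\rho_0}$ lies entirely outside $B_{\rho_0}$, and is therefore a tract.

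As $M$ is proper, $|\gamma|\to\infty$. Since $\int_\gamma\kappa\,ds<\infty$, the lower limit of $|\gamma|\,\kappa(\gamma)$ is zero. So we can choose $p_0$ on $\gamma$, with $N(p_0)\in D_\sigma(a)$, for which
\[
R_0=|p_0|\qquad\text{and}\qquad Q_0=f(p_0)-\log R_0
\]
are as large as we like. Set $R_k=2^kR_0$ and
\[
m_k=\left\lfloor c_0\sigma^2R_k^2/E(R_{k+1})\right\rfloor .
\]
We take $R_0>\max\{\rho_0,1/\kappa_0\}$ so large that $m_k\ge4$ for all $k$. We take $Q_0>2+\log(1/\sigma)$ so large that $\sum_{k\ge0}\exp(-2^{k-1}Q_0)<\sigma$.

We now construct points $p_k$ with $\rho_0<|p_k|\le R_k$ such that, with $Q_k=f(p_k)-\log R_k$,
\begin{equation}\label{Induct}
Q_{k+1}\ge2^{m_k/4}Q_k\ge 2Q_k,\qquad
\operatorname{dist}_{S^2}(N(p_{k+1}),N(p_k))\le e^{-Q_k/2}.
\end{equation}
Given $p_0,\dots,p_k$, consider the tract of level $L_k=\log R_k+Q_k/2$ that contains $p_k$. The set $\{d_{p_k}<R_k\}$ lies in $B_{R_{k+1}}$. By \eqref{Drift} its normals are within $e^{-Q_k/2}$ of $N(p_k)$, so by the choice of $Q_0$ they lie in $D_{2\sigma}(a)$. By \eqref{TiltArea} its area is at most $c_0R_k^2/m_k$. Let $p_{k+1}$ be the point given by Lemma \ref{GrowthLem}. Then
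\[
Q_{k+1}\ge\tfrac12Q_k-\log2+2^{m_k/2-1}Q_k\ge2^{m_k/4}Q_k ,
\]
and the second part of \eqref{Induct} is \eqref{Drift}. This completes the construction. It follows that, for some $c>0$ independent of $n$,
\begin{equation}\label{Lower}
\log Q_n\ge c\sum_{k=0}^{n-1}\frac{R_k^2}{E(R_{k+1})}.
\end{equation}

Next apply Lemma \ref{UpperLem} with $x=p_n$, $R=R_n$, $L=\log(R_n/\sigma)$ and $\Lambda=\Lambda(4R_n)$. If $\mathcal B_{R_n}(p_n)$ were contained in the tract, its normals would lie in $D_{3\sigma}(a)$. By \eqref{TiltArea} its area would then be at most $c_0R_n^2/m_n$, contradicting \eqref{BallArea} with $m=1$. So the second alternative of the lemma holds, and it gives
\begin{equation}\label{Upper}
\log Q_n\le C\log\left(R_n\Lambda(4R_n)\right),
\end{equation}
with $C$ independent of $n$.

In case (a), the terms of the sum in \eqref{Lower} tend to infinity, while the right side of \eqref{Upper} is $O(n)$. In case (b), the last term of the sum is at least a fixed multiple of $R_n$. Since $\Lambda$ is monotone, the right side of \eqref{Upper} is $o(R_n)$ along a subsequence. Either way we have a contradiction. \qed

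\subsection{Proof of Theorem \ref{MainThm}}\label{ConcludeSec}
Let $g$ be the stereographic projection of $N$ that sends the vertical normals to $0$ and $\infty$. The surface $M'=\{g\ne0,\infty\}$ is the complement in $M$ of a discrete set. It carries the flat metric $|dg/g|=\kappa\,ds/|\nabla x_3|$, which degenerates only at the finitely many flat points.

This metric is complete. Indeed, along a divergent path in $M'$ of finite length, $g$ would converge to a point of $\mathbb C\setminus\{0\}$. Such a path cannot accumulate at a point of $M\setminus M'$, so it would be an escaping path in $M$ with non-vertical escape value. Proposition \ref{EscProp} rules this out.

After modifying the metric near the flat points, we have a complete smooth metric on $M'$ whose curvature has compact support. By Theorem \ref{HuberThm}, $M'$ has finite topology, and so does $M$.

If $K<0$, then $M'$ is a complete, flat, orientable, non-compact surface, and hence a plane or a cylinder. So $M$ is either simply connected or an annulus. By Theorem \ref{ClassThm}, it is a helicoid or a catenoid. \qed

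\section{Surfaces with More Than One End}
To apply Theorem \ref{MainThm} we need the following estimate, which does not involve the curvature.

\begin{lem}\label{FluxLem}
Let $M\subset\Real^3$ be a connected, properly embedded minimal surface. Suppose that some plane meets $M$ in a compact set, or that $M$ has more than one end and quadratic area growth. Then, after a rigid motion, $E(R)=O(R)$.
\end{lem}
\begin{proof}
In the first case, take the plane to be $\{x_3=0\}$ and set $b=0$. In the second, choose coordinates as in Theorem \ref{EndsThm}(3) and take $b>0$ large. Fix a large ball $B_\rho$ whose boundary is transverse to $M$. Then $M\setminus B_\rho$ has finitely many components. Each of them lies weakly on one side of the plane, or of the graph in Theorem \ref{EndsThm}(3). So it is contained in $\{x_3\ge-b\log|x|\}$ or in $\{x_3\le b\log|x|\}$. By symmetry, it is enough to treat a component $\Omega$ of the first kind.

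For $R>\rho$, the function $u=(R-x_3)_+$ is subharmonic. If $\chi$ is a compactly supported Lipschitz function equal to $1$ on $M\cap B_R$, then integrating by parts gives
\[
\int_{\Omega\cap B_R}|\nabla x_3|^2\le\int_\Omega|\nabla(\chi u)|^2\le\int_\Omega u^2|\nabla\chi|^2+\int_{\partial\Omega}u .
\]
The last term is $O(R)$.

In the first case $u\le R$ on $\Omega$, and by Theorem \ref{EndsThm}(1) we can make $\int|\nabla\chi|^2$ arbitrarily small. In the second case, let $\chi=2-R^{-1}\log|x|$ for $e^R\le|x|\le e^{2R}$, extended by the constants $1$ and $0$. Quadratic area growth gives $\int|\nabla\chi|^2=O(1/R)$, while $u=O(R)$ on the support of $\chi$ in $\Omega$. In both cases the right side is $O(R)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{EndsCor}]
Subexponential growth of the curvature is preserved by rigid motions. Under either hypothesis of Lemma \ref{FluxLem}, Theorem \ref{MainThm}(b) shows that $M$ has finite topology. Moreover, $M$ has more than one end. For the first hypothesis this holds because, by the half-space theorem \cite{HM}, the non-flat surface $M$ has unbounded pieces on both sides of the plane. By Theorem \ref{ClassThm}, $M$ has finite total curvature. If $K<0$, then Theorem \ref{MainThm} shows that it is a catenoid.

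Finally, if $M$ had two limit ends, then some plane would meet it in a compact set by Theorem \ref{EndsThm}(2). It would then have finite topology, which is absurd.
\end{proof}

\section{Doubly Periodic Surfaces}
Let $M$ be as in Theorem \ref{DPThm}, with finitely many flat points in the quotient. We rotate so that $G$ is horizontal. Replacing $G$ by $2G$, we may assume that $N$ descends to $\Sigma=M/G$. The function $x_3$ is proper and harmonic on $\Sigma$. So its flux $\Phi=\int_{\{x_3=t\}}|\nabla x_3|$ is finite and independent of $t$, and
\begin{equation}\label{DPFlux}
\int_{\Sigma\cap\{|x_3|<T\}}|\nabla x_3|^2=2\Phi T .
\end{equation}
Non-vertical escape values do occur here, as Scherk's surface shows. We prove that they come only from finitely many annular ends.

\subsection{Escape Values}
Fix a sequence $R=R_j\to\infty$ along which $\log\Lambda(7R)=o(R)$. Let $\gamma$ be an escaping path in $\Sigma$ with escape value $a$, and let $0<\epsilon\le1$. For large $R$, a subarc of $\gamma$ crosses from $|x_3|=R$ to $|x_3|=2R$, and the integral of $\kappa$ over this subarc tends to zero. So there is a point $p$ on $\gamma$ with
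\[
R\le|x_3(p)|\le2R,\qquad f(p)\ge\log(R/\epsilon)+1,\qquad N(p)\in D_\epsilon(a).
\]
The flat points lie in a slab $\{|x_3|<\rho_0-2\}$, and $\kappa$ has a positive minimum on $\{|x_3|=\rho_0\}$. So, for large $R$, the component of $\{f>\log(R/\epsilon)\}$ containing $p$ is a tract. By periodicity, $\kappa\le\Lambda(7R)$ on $\mathcal B_{4R}(p)$. These statements hold both in $\Sigma$ and for a lift of $p$ to $M$.

We apply Proposition \ref{AreaProp} in each of the two settings. It gives connected sets $V\subset\Sigma$ and $\tilde V\subset M$, containing $p$ and its lift, on which $|x_3|<4R$ and $N\in D_{3\epsilon}(a)$, and for which
\begin{equation}\label{TwoAreas}
\Area(V)\ge c_2R\quad\text{for large $j$},\qquad \Area(\tilde V)/R\to\infty .
\end{equation}
Here $c_2>0$ depends only on $G$.

\begin{lem}\label{DPLem}
Every non-vertical escape value $a$ of $\Sigma$ is the center of a disk $D$ such that each component of $N^{-1}(D\setminus\{a\})$ is a finite covering of $D\setminus\{a\}$.
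\end{lem}
\begin{proof}
Suppose there are $k$ distinct escape values whose horizontal parts have length at least $2\sigma>0$. If $\epsilon$ is small, the corresponding sets $V$ are disjoint and $|\nabla x_3|\ge\sigma$ on them. By \eqref{DPFlux} and \eqref{TwoAreas}, $k\sigma^2c_2\le8\Phi$. Thus non-vertical escape values are isolated.

Choose a disk $D$ about $a$ whose closure contains no vertical direction, and such that $D\setminus\{a\}$ contains no escape value and no critical value of $N$. Smooth paths in $D\setminus\{a\}$ can be lifted from any initial point, since a lift that could not be continued would be an escaping path. Hence each component $T$ of $N^{-1}(D\setminus\{a\})$ is a covering of $D\setminus\{a\}$.

Suppose that some $T$ is an infinite covering. Then $T$ is simply connected. Its closure contains no point where $N=a$, as a small loop about such a point would be essential in $T$. So $T$ is a component of $N^{-1}(D)$, and the lift to $T$ of a radius of $D$ is an escaping path. Use this path, with $D_{3\epsilon}(a)\subset D$, to construct $\tilde V$. Being connected, $\tilde V$ lies in one component of the preimage of $T$ in $M$. That component projects injectively to $\Sigma$, because $T$ is simply connected. Since $|\nabla x_3|$ is bounded below on $T$, \eqref{DPFlux} gives $\Area(\tilde V)=O(R)$. This contradicts \eqref{TwoAreas}.
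\end{proof}

\subsection{Finite Topology}\label{DPFinSec}
Each component in Lemma \ref{DPLem} is conformally a punctured disk, and $g$ extends across the puncture. The puncture is either a point of $\Sigma$ or an annular end of $\Sigma$.

Consider an annular end of this kind, with a coordinate $z$ centered at the puncture. Let $dh=dx_3+i\,dx_3^*$ be the height differential. It has a simple pole at $z=0$, since $x_3$ is proper. As $g(0)\ne0,\infty$, the other two Weierstrass forms have at most simple poles. So a lift of the end is parametrized by
\[
\operatorname{Re}(\xi\log z)+\text{const}+O(|z|)
\]
for a non-zero null vector $\xi\in\mathbb C^3$. It is therefore asymptotic to a non-horizontal half-plane with normal $a$, and its period $\operatorname{Re}(2\pi i\xi)$ is a non-zero element of $G$.

If two upward half-planes of this kind are not parallel, then suitable translates of them by $G$ cross at arbitrarily large heights. As $M$ is embedded, all the upward ends are thus parallel, and so are all the downward ends. In particular, their normals take at most four values $\pm n_1,\pm n_2$. The flux of $x_3$ through such an end is the length of its period times the length of the horizontal part of its normal, which is bounded below. Since $\Phi<\infty$, there are only finitely many of these ends.

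Let $\hat\Sigma$ be $\Sigma$ with these punctures filled in. Then $g$ has finitely many branch points on $\hat\Sigma$. By Lemma \ref{DPLem}, every escaping path of $\Sigma$ with non-vertical escape value converges in $\hat\Sigma$. So $|dg/g|$ is complete on $\hat\Sigma\cap\{g\ne0,\infty\}$. As in Section \ref{ConcludeSec}, it follows that $\Sigma$ has finite topology.

\subsection{Identifying Scherk's Surface}
Now suppose that $K<0$. For quotients of finite topology the conclusion is known (see \cite{MP2,MR1}), and we recall the argument. By Theorem \ref{MRThm}, $\Sigma$ is a compact surface of some genus $\ell$ with $n$ punctures, and all its ends are as in Section \ref{DPFinSec}. Let $d$ be the degree of $g$, and let $e_1,\dots,e_n$ be its local degrees at the ends.

The form $dh$ has simple poles at the ends and simple zeros at the zeros and poles of $g$. Hence $2d=2\ell-2+n$. As $g$ branches only at the ends, the Riemann--Hurwitz formula reads $\sum(e_i-1)=2\ell-2+2d$. Thus $\sum e_i=4d$. Consequently $\pm n_1,\pm n_2$ are four distinct points, and all their preimages are ends. Let $P$ be a quartic whose zeros are their stereographic projections. Then $dh$ and $g\,dg/P(g)$ have the same divisor, so
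\[
dh=\lambda\,\frac{g\,dg}{P(g)},\qquad\lambda\in\mathbb C\setminus\{0\}.
\]
These are the Weierstrass data of the associate family of Scherk's doubly periodic surface with end normals $\pm n_1,\pm n_2$.

The member of this family with angle $\theta$ has, about the four punctures of the sphere, the periods
\[
\pm\cos\theta\,u_1+\sin\theta\,u_3,\qquad\pm\cos\theta\,u_2-\sin\theta\,u_3 .
\]
Here $u_1,u_2$ are the periods of the doubly periodic surface and $u_3$ is the period of its conjugate. These three vectors are linearly independent. Each of the four periods has a non-zero multiple in $G$, so together they do not span $\Real^3$. Therefore $\sin\theta\cos\theta=0$. The case $\cos\theta=0$ is Scherk's singly periodic surface, which is not doubly periodic. So $M$ is a doubly periodic Scherk surface, and Theorem \ref{DPThm} is proved. \qed

\appendix
\section{Results from the Global Theory}\label{App}
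We state here the global theorems used above. The survey \cite{MP2} discusses those that concern minimal surfaces.

\subsection{Finite Topology}
\begin{thm}[Huber \cite{Hu}]\label{HuberThm}
A complete, connected Riemannian surface with $\int|K|<\infty$ has finite topology.
\end{thm}

\begin{thm}\label{ClassThm}
Let $M\subset\Real^3$ be a connected, non-flat, properly embedded minimal surface of finite topology.
\begin{enumerate}
\item If $M$ is simply connected, then it is a helicoid (Meeks and Rosenberg \cite{MR3}; see also \cite{BB}).
\item If $M$ has more than one end, then it has finite total curvature (Collin \cite{Co}). If it also has genus zero, then it is a catenoid (L\'opez and Ros \cite{LR}).
\end{enumerate}
\end{thm}

\begin{thm}[Meeks and Rosenberg \cite{MR1}]\label{MRThm}
A non-flat, orientable, properly embedded minimal surface of finite topology in $(\Real^2/G)\times\Real$ has finite total curvature. It is conformally a compact Riemann surface with finitely many punctures, and its Gauss map extends across the punctures with non-vertical values.
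\end{thm}

\subsection{More Than One End}
\begin{thm}\label{EndsThm}
Let $M\subset\Real^3$ be a connected, properly embedded minimal surface.
\begin{enumerate}
\item If some plane meets $M$ in a compact set, then $M$ is recurrent. That is, every compact subset of $M$ has zero capacity.
\item If $M$ has two limit ends, then some plane meets $M$ in a compact set.
\item If $M$ has more than one end then, after a rotation, there is a minimal graph $x_3=\alpha\log\sqrt{x_1^2+x_2^2}+O(1)$ over the exterior of a disk that is either disjoint from $M$ or contained in $M$.
\end{enumerate}
\end{thm}
Parts (1) and (2) are due to Collin, Kusner, Meeks and Rosenberg \cite{CKMR}. Part (3) is the barrier that Callahan, Hoffman and Meeks \cite{CHM} use to define the limit tangent plane at infinity.

\end{document}
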